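\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title[Star-shapedness of joint numerical ranges]{A sharp star-shapedness theorem for joint numerical ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension from which the joint numerical range of $m$ Hermitian matrices is always star-shaped. For $m \geq 5$, it is exactly $(m+1)(\lfloor m/2 \rfloor - 1) + 1$. The previous upper bound was of order $m^3$. For joint higher rank numerical ranges and joint matricial ranges, we determine the corresponding dimension up to an absolute constant factor.
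\end{abstract}

\maketitle

\section{Introduction}

Let $A = (A_1,\ldots,A_m)$ be a tuple of Hermitian operators on $\bC^n$. For $x \in \bC^n$, write $\mu(x) = (\langle A_1 x, x \rangle, \ldots, \langle A_m x, x \rangle)$. The {\em joint numerical range} of $A$ is the compact set
\[
W(A) = \{ \mu(x) : \|x\| = 1 \} \subseteq \bR^m.
\]
It records the rank one compressions of the operator system $\V = \operatorname{span}\{I, A_1, \ldots, A_m\}$.

The Toeplitz--Hausdorff theorem says that $W(A)$ is convex for $m = 2$. The same is true for $m = 3$ and $n \geq 3$ by a result of Au-Yeung and Poon \cite{AP1979}. For $m \geq 4$, convexity can fail no matter how large $n$ is. Li and Poon \cite{LP2011} discovered that a weaker property survives. A set is {\em star-shaped} if it contains a point, called a {\em star centre}, that is joined to every other point by a line segment inside the set. They showed that $W(A)$ is star-shaped once $n$ is large enough in terms of $m$.

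Their result also applies to compressions of higher rank. It is convenient to use the following definition from \cite{LLPS2018}.

\begin{defn}
For $p,q \geq 1$, the {\em joint $(p,q)$-matricial range} $\Lambda_{p,q}(A)$ consists of the tuples $(B_1,\ldots,B_m)$ of $q \times q$ matrices for which there is an isometry $X : \bC^{pq} \to \bC^n$ satisfying $X^* A_a X = I_p \otimes B_a$ for $1 \leq a \leq m$. The {\em joint rank $k$ numerical range} is $\Lambda_k(A) = \Lambda_{k,1}(A)$. In particular, $\Lambda_1(A) = W(A)$.
\end{defn}

A point of $\Lambda_k(A)$ comes from a quantum $k$-anticlique for $\V$ in the sense of Weaver \cite{W2017}. When $\V$ is the operator system of a quantum channel, this is a $k$-dimensional error correcting code \cite{KLV2000}.

\begin{thm}[Li--Poon]
If $n \geq (k(m+2)-1)(m+1)^2$, then $\Lambda_{k(m+2)}(A)$ is nonempty, and each of its points is a star centre of $\Lambda_k(A)$.
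\end{thm}

For $k = 1$ they improve the constant, but the bound remains of order $m^3$. Lau, Li, Poon and Sze \cite{LLPS2018} extended the theorem to $\Lambda_{p,q}(A)$, with a bound of order $pqm^3$, and there is a similar result for hybrid codes in \cite{CKL2019}. These papers leave open how large the dimension really has to be. We answer this question exactly for the joint numerical range.

\begin{thm} \label{thm:main}
Let $m \geq 5$ and let $n_m = (m+1)(\lfloor m/2 \rfloor - 1)$. If $n > n_m$, then $W(A)$ is star-shaped for every $m$-tuple $A$ of Hermitian operators on $\bC^n$. If $n = n_m$, then there is such a tuple for which $W(A)$ is not star-shaped.
\end{thm}

For matrices that are not assumed to be Hermitian, the threshold takes a simpler form.

\begin{cor} \label{cor:main}
Let $d \geq 3$. The joint numerical range in $\bC^d$ of $d$ complex $n \times n$ matrices is star-shaped if $n \geq 2d^2 - d$. It need not be star-shaped if $n = 2d^2 - d - 1$.
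\end{cor}

For compressions of higher rank, the correct order of growth turns out to be $pqm^2$.

\begin{thm} \label{thm:matricial}
Let $m \geq 5$ and $p,q \geq 1$. If $n \geq 2pq(m+1)^2$, then $\Lambda_{p,q}(A)$ is star-shaped for every $m$-tuple $A$ of Hermitian operators on $\bC^n$. If $n = pq\,n_m$, then there is such a tuple for which $\Lambda_{p,q}(A)$ is nonempty and not star-shaped.
\end{thm}

We do not determine the best constant in Theorem \ref{thm:matricial}. For $m = 4$, our proof shows that $W(A)$ is star-shaped when $n \geq 6$, but we do not know whether this bound is sharp.

The star centres we find can be described by eigenvalues alone. For a Hermitian operator $T$, let $\lambda_1(T) \geq \lambda_2(T) \geq \cdots$ be its eigenvalues, repeated according to multiplicity. For $\omega \in \bR^m$, let $\omega \cdot A = \sum_a \omega_a A_a$. We will use the convex sets
\[
\Delta_r(A) = \{ c \in \bR^m : \omega \cdot c \leq \lambda_r(\omega \cdot A) \text{ for all } \omega \in \bR^m \},
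\]
which are the standard outer approximations to the sets $\Lambda_r(A)$. Proposition \ref{prop:centre} shows that if $r = \lfloor m/2 \rfloor$ and $n > 2r$, then every point of $\Delta_r(A)$ is a star centre of $W(A)$. Since $\Delta_1(A)$ is the convex hull of $W(A)$, the case $m = 3$ is the result of Au-Yeung and Poon.

\begin{example}
The joint numerical range of the three Pauli matrices $\sigma_1, \sigma_2, \sigma_3$ on $\bC^2$ is the unit sphere in $\bR^3$. Hence the condition $n > 2r$ above is needed.

Now let $n \geq 3$ and consider $A = (\sigma_1 \oplus 0, \sigma_2 \oplus 0, \sigma_3 \oplus 0, I_2 \oplus 0)$ on $\bC^n$. Then $W(A)$ is the hollow cone $\{(w,s) \in \bR^3 \times \bR : \|w\| = s \leq 1\}$. Its only star centre is the origin. Thus, even in very high dimensions, there may be only one correct choice of centre.
\end{example}

We use two devices from the proof of the infinite quantum Ramsey theorem of Kennedy, Kolomatski and Spivak \cite{KKS2017}. The first is to choose the pieces of a construction at widely separated scales, so that the small pieces cannot undo what the large ones have achieved \cite[Lemma 4.4]{KKS2017}. We apply this to systems that are diagonal except for a few rows and columns, like those in \cite[Example 1.7]{KKS2017} and \cite[Proposition 2.3]{W2017}. In those papers such a row is too little to produce a clique. Here each row confines the star centre to a half-space, and the separation of scales allows $m+1$ incompatible constraints to be imposed at once. The second device is to obtain a diagonal compression by passing repeatedly to the orthogonal complement of $\V x$ \cite[Lemma 3.1]{KKS2017}. It goes back to \cite{KLV2000}, and is also used in \cite{LP2011,LLPS2018}.

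Two further ideas come from elsewhere. The use of Helly's theorem to find a point of $\Delta_r(A)$ is the classical proof of Rado's centrepoint theorem \cite{R1946}, which Li, Poon and Sze \cite{LPS2009} carried out for $m = 2$. Detecting zeros of a quadratic map topologically, by counting positive eigenvalues of linear combinations of its components, is the method of Agrachev \cite{A1990}. We need a version in which these eigenvalues are controlled on only one hemisphere.

This version rests on the selection lemma in Section \ref{sec:selection}. Star centres are constructed in Section \ref{sec:centres}, and the extremal examples in Section \ref{sec:examples}. The two halves are put together in Section \ref{sec:main}.

\section{Selection lemma} \label{sec:selection}

\begin{lem} \label{lem:extension}
Let $D$ be a simplex of dimension $\ell \geq 1$, triangulated by an iterated barycentric subdivision. Let $T$ be the union of some, but not all, of the closed $\ell$-simplices. Let $L$ be a complex vector bundle of rank $r$ over $T$, where $2r \geq \ell$. Then every nowhere zero section of $L$ over $T \cap \partial D$ extends to a nowhere zero section over $T$.
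\end{lem}

\begin{proof}
The bundle is trivial over each simplex, and $\bC^r \setminus \{0\}$ is homotopy equivalent to $S^{2r-1}$. So a nowhere zero section on the boundary of a $j$-simplex extends over that simplex whenever $j \leq 2r-1$. We can therefore extend the given section over the $(\ell-1)$-skeleton of $T$.

Call two $\ell$-simplices of $D$ adjacent if they share a facet. The resulting graph is connected. For an $\ell$-simplex $\tau$, let $h(\tau)$ be its distance in this graph from the set of $\ell$-simplices not contained in $T$. For each $\tau \subseteq T$, choose a facet $\phi(\tau)$ that it shares with a simplex on which $h$ is smaller. The relative interior of $\phi(\tau)$ is disjoint from $\partial D$.

Treat the simplices $\tau \subseteq T$ in order of decreasing $h(\tau)$. There is a retraction of $\tau$ onto the part of its boundary outside the relative interior of $\phi(\tau)$. Using this retraction and a trivialization, extend the section from that part to all of $\tau$, discarding the old values on the relative interior of $\phi(\tau)$. The other simplex containing $\phi(\tau)$ has not been treated, so no earlier step is affected.
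\end{proof}

For a Hermitian operator $B$, let $B^+$ denote its positive part.

\begin{lem} \label{lem:selection}
Let $m \geq 2$, let $r = \lfloor m/2 \rfloor$, and let $D_+$ and $D_-$ be opposite closed hemispheres of $S^{m-1}$. Let $B_\omega$ be a Hermitian operator on $\bC^n$ depending affinely on $\omega \in \bR^m$. Suppose that:
\begin{enumerate}
\item there is $x \in \bC^n$ such that $\langle B_\omega x, x \rangle > 0$ for all $\omega \in D_+$;
\item $\lambda_r(B_\omega) > 0$ for all $\omega \in D_-$;
\item $\lambda_{r+1}(B_\omega) > 0$ for some $\omega \in D_-$.
\end{enumerate}
Then there is a continuous map $s$ from $S^{m-1}$ to the unit sphere of $\bC^n$ such that $\langle B_\omega s(\omega), s(\omega) \rangle > 0$ for all $\omega$.
\end{lem}

\begin{proof}
Let $K = \{\omega \in D_- : \lambda_{r+1}(B_\omega) \leq 0\}$. By (3), this is a proper closed subset of $D_-$. We first construct a continuous map $g : S^{m-1} \to \bC^n$ such that
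\begin{equation} \label{eq:nonzero}
B_\omega^+ g(\omega) \ne 0 \quad \text{for } \omega \in D_+ \cup K.
\end{equation}

Let $O_0 = \{\omega \in D_- : \lambda_r(B_\omega) > \lambda_{r+1}(B_\omega)\}$. For $\omega \in O_0$, let $P_\omega$ be the spectral projection of $B_\omega$ for its $r$ largest eigenvalues. It depends continuously on $\omega$. By (2), $K \subseteq O_0$, and for $\omega \in K$ the operators $P_\omega$ and $B_\omega^+$ have the same kernel. By (1), $B_\omega^+ x \ne 0$ for $\omega \in D_+$. Hence the set
\[
O = O_0 \setminus \{\omega \in O_0 \cap D_+ : P_\omega x = 0\}
\]
is relatively open in $D_-$ and contains $K$.

Identify $D_-$ with a simplex of dimension $m-1$, whose boundary is then $D_- \cap D_+$. Subdivide it so finely that every simplex meeting $K$ lies in $O$, and some $(m-1)$-simplex misses $K$. Let $T$ be the union of the closed $(m-1)$-simplices that meet $K$. The ranges of the projections $P_\omega$ form a bundle of rank $r$ over $T$, and $2r \geq m-1$. By Lemma \ref{lem:extension}, the section $\omega \mapsto P_\omega x$ over $T \cap D_+$ extends to a nowhere zero section $\xi$ over $T$.

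Define $g(\omega) = x$ on $D_+$ and $g(\omega) = \xi(\omega) + (I - P_\omega)x$ on $T$. The two definitions agree on $T \cap D_+$. By the Tietze theorem, $g$ extends continuously to $S^{m-1}$, and it satisfies \eqref{eq:nonzero}.

Since $D_+ \cup K$ is compact, \eqref{eq:nonzero} is preserved by uniformly small changes to $g$. We may therefore assume that $g$ is a polynomial map. The set
\[
\{(\omega, y) \in (D_- \setminus K) \times \bC^n : B_\omega^+(g(\omega) + y) = 0\}
\]
is then semialgebraic. For $\omega \in D_- \setminus K$, the rank of $B_\omega^+$ is at least $r+1$. So the set has real dimension at most
\[
(m-1) + 2n - 2(r+1) < 2n,
\]
and its projection to $\bC^n$ has empty interior (see \cite{BCR1998} for the dimension theory of semialgebraic sets). Choose a vector $y$ outside this projection, small enough that $g + y$ still satisfies \eqref{eq:nonzero}. Then $B_\omega^+(g(\omega) + y)$ is nonzero for every $\omega \in S^{m-1}$. Since $B_\omega$ is positive definite on the range of $B_\omega^+$, normalizing this vector gives $s(\omega)$.
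\end{proof}

\section{Existence of star centres} \label{sec:centres}

Throughout this section, $A$ is an $m$-tuple of Hermitian operators on $\bC^n$ with $m \geq 2$. We write $A_F$ for its compression to a subspace $F$.

\begin{lem} \label{lem:helly}
Let $r \geq 1$. If $n > (m+1)(r-1)$, then $\Delta_r(A)$ is nonempty.
\end{lem}

\begin{proof}
Consider the convex hulls of the sets $W(A_F)$, where $F$ ranges over the subspaces of codimension at most $r-1$. Any $m+1$ of these subspaces contain a common unit vector, so any $m+1$ of the convex hulls intersect. They are compact, so by Helly's theorem there is a point $c$ in all of them.

Given $\omega \in \bR^m$, let $F$ be spanned by orthonormal eigenvectors for the $n-r+1$ smallest eigenvalues of $\omega \cdot A$. Then $\omega \cdot w \leq \lambda_r(\omega \cdot A)$ for every $w \in W(A_F)$, and hence also for $w = c$.
\end{proof}

\begin{prop} \label{prop:centre}
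Let $r = \lfloor m/2 \rfloor$ and suppose that $n > 2r$. Then every $c \in \Delta_r(A)$ belongs to $W(A)$ and is a star centre of $W(A)$.
\end{prop}

\begin{proof}
Fix a unit vector $x$. We must show that the segment from $\mu(x)$ to $c$ lies in $W(A)$, and we may assume that $\mu(x) \ne c$. Since $W(A)$ is closed, it is enough to consider a point $(1-t)\mu(x) + tc$ with $0 < t < 1$. Subtracting scalars from the operators $A_a$ translates both $W(A)$ and $\Delta_r(A)$, so we may assume that this point is the origin. Then $\mu(x) \ne 0$, and $c$ is a negative multiple of $\mu(x)$.

Suppose that $0 \notin W(A)$. Choose $\epsilon > 0$ such that $\|w\| > \epsilon$ for all $w \in W(A)$, and let
\[
B_\omega = \omega \cdot A + \epsilon I, \qquad D_\pm = \{\omega \in S^{m-1} : \pm\, \omega \cdot \mu(x) \geq 0\}.
\]
We check the hypotheses of Lemma \ref{lem:selection}. For $\omega \in D_+$, we have $\langle B_\omega x, x \rangle \geq \epsilon$. For $\omega \in D_-$, we have $\lambda_r(B_\omega) \geq \omega \cdot c + \epsilon \geq \epsilon$. Finally, let $\omega \in D_+ \cap D_-$, so that $-\omega \in D_-$ as well. Since $B_\omega + B_{-\omega} = 2\epsilon I$, the nonpositive spectral subspaces of $B_\omega$ and $B_{-\omega}$ intersect trivially. The two operators therefore have at least $n$ positive eigenvalues between them. Since $n > 2r$, one of them has at least $r+1$.

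Let $s$ be the map given by Lemma \ref{lem:selection}, and define $f : S^{m-1} \to S^{m-1}$ by
\[
f(\omega) = \frac{\mu(s(\omega))}{\|\mu(s(\omega))\|}.
\]
Since $\omega \cdot \mu(s(\omega)) > -\epsilon$ and $\|\mu(s(\omega))\| > \epsilon$, we have $f(\omega) \ne -\omega$ for every $\omega$. Hence $f$ is homotopic to the identity. But $f$ factors through $S^{2n-1}$ and $2n-1 > m-1$, so $f$ is homotopic to a constant. This is impossible.
\end{proof}

For compressions of higher rank, we apply Proposition \ref{prop:centre} at each step of the construction of a diagonal compression.

\begin{lem} \label{lem:diagonal}
Let $k \geq 1$ and suppose that $n \geq 2k(m+1)^2$. Then there is $c \in \bR^m$ with the following property. For every isometry $X : \bC^k \to \bC^n$, there is an isometry $Y : \bC^k \to \bC^n$ such that $Y^* \V X = 0$ and $Y^* A_a Y = c_a I_k$ for $1 \leq a \leq m$.
\end{lem}

\begin{proof}
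Let $r = \lfloor m/2 \rfloor$ and $h = (m+1)(2k-1)$. Then $r + h - 1 < 2k(m+1)$, so by Lemma \ref{lem:helly} there is $c \in \Delta_{r+h}(A)$.

Let $F$ be any subspace of codimension at most $h$. By Cauchy interlacing, $\lambda_r(\omega \cdot A_F) \geq \lambda_{r+h}(\omega \cdot A)$ for all $\omega$, so $c \in \Delta_r(A_F)$. Also, $\dim F \geq n - h > m \geq 2r$. By Proposition \ref{prop:centre}, $F$ contains a unit vector $y$ with $\mu(y) = c$.

We choose unit vectors $y_1,\ldots,y_k$ in turn. At step $j$, let $F$ be the orthogonal complement of the span of $\V X \bC^k$ and $\V y_1, \ldots, \V y_{j-1}$. Its codimension is at most $(m+1)(k+j-1) \leq h$, so we can choose $y_j \in F$ with $\mu(y_j) = c$. Because $\V$ is unital and self-adjoint, these vectors are orthonormal and the compression of $\V$ to their span is diagonal with respect to them. Take $Y$ to be the matrix with columns $y_1,\ldots,y_k$.
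\end{proof}

\section{Almost diagonal tuples} \label{sec:examples}

In this section, $m \geq 5$ and $N = \lfloor m/2 \rfloor - 1$. Thus $2N \leq m-2$ and $N \geq 1$, with $N \geq 2$ when $m$ is even. We index the coordinates of $\bC^{n_m}$ by
\[
J = J_0 \cup \cdots \cup J_m, \qquad J_b = \{b\} \times \{1,\ldots,N\}.
\]

To each $b$ we assign an index $j(b)$ in a different block $J_{b'}$. Group the numbers $0,\ldots,m$ into pairs $\{0,1\}, \{2,3\}, \ldots$. If $b$ is paired, let $b'$ be its partner and let $j(b) = (b',1)$. If $m$ is even, then $b = m$ is unpaired, and we let $m' = 1$ and $j(m) = (1,2)$. The indices $j(0),\ldots,j(m)$ are distinct.

Let $v_0,\ldots,v_m \in \bR^m$ be unit vectors forming the vertices of a regular simplex. Then $v_a \cdot v_b = -1/m$ for $a \ne b$, and up to scaling, the only linear relation among them is $\sum_b v_b = 0$.

\begin{lem} \label{lem:points}
There are distinct unit vectors $(w_\alpha)_{\alpha \in J}$ in $\bR^m$ and a number $\theta < 0$ such that for every $b$:
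\begin{enumerate}
\item $w_{j(b)} \in \operatorname{span}\{v_b, v_{b'}\}$ and $w_{j(b)} \cdot v_b = \theta$;
\item $w_\alpha \cdot v_b \leq \theta$ for all $\alpha \notin J_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta = 1/(2m)$ and $\rho = \|v_0 + \eta v_1\|$. Note that $\rho > 1/2$. Define
\[
w_{j(b)} = \frac{v_{b'} + \eta v_b}{\rho}, \qquad \theta = -\frac{1}{2m\rho}.
\]
Then (1) holds and $-1/m < \theta < 0$. These $m+1$ unit vectors are distinct, since any four of the vectors $v_b$ are linearly independent. If $a \ne b$ and $j(a) \notin J_b$, then
\[
w_{j(a)} \cdot v_b = -\frac{1+\eta}{m\rho} < \theta.
\]
For each remaining index $\alpha \in J_a$, choose a unit vector $w_\alpha$ close to $v_a$ and different from all those already chosen. Since $v_a \cdot v_b < \theta$ for $b \ne a$, this can be done so that (2) holds.
\end{proof}

An $m$-tuple of Hermitian operators on $\bC^J$ is the same thing as a matrix $(\gamma_{\alpha\beta})$ with entries in $\bC^m$ satisfying $\gamma_{\beta\alpha} = \overline{\gamma_{\alpha\beta}}$. Our tuple will be a small perturbation of the diagonal matrix with entries $w_\alpha$.

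For each $b$, choose orthonormal vectors $u_1^b,\ldots,u_{2N}^b \in \bR^m$ that are orthogonal to $v_b$ and $v_{b'}$. This is possible because $2N \leq m-2$. If $b$ is paired, we require that $u^{b'}_{2l-1} = u^b_{2l-1}$ and $u^{b'}_{2l} = -u^b_{2l}$ for $1 \leq l \leq N$.

Let $0 < \epsilon < 1$. Set $\kappa_b = \epsilon^4$ if $b$ is paired, and $\kappa_b = \epsilon$ if $b$ is unpaired. Define a tuple $A^\epsilon = (\gamma_{\alpha\beta})$ by $\gamma_{\alpha\alpha} = w_\alpha$ and
\[
\gamma_{j(b),(b,l)} = \overline{\gamma_{(b,l),j(b)}} = \kappa_b (u^b_{2l-1} + i u^b_{2l})
\]
for $0 \leq b \leq m$ and $1 \leq l \leq N$, with all other entries equal to zero. The only entries specified twice are those joining $(b,1)$ and $(b',1)$ for paired $b$, and the two values agree.

For paired $b$, every nonzero off-diagonal entry in row $j(b)$ lies in a column belonging to $J_b$. For unpaired $b$ there is exactly one other, namely the entry in column $(0,1)$, which has norm $\sqrt{2}\epsilon^4$.

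\begin{prop} \label{prop:example}
For sufficiently small $\epsilon$ and all $p,q \geq 1$, the set $\Lambda_{p,q}(A^\epsilon \otimes I_{pq})$ is nonempty and not star-shaped.
\end{prop}

\begin{proof}
Let $k = pq$. For an $m$-tuple $R$ of Hermitian matrices, let $\|R\|$ be the maximum of $\|\omega \cdot R\|$ over unit vectors $\omega \in \bR^m$. We write $C$ for constants that depend only on $m$ and the vectors $w_\alpha$, and we assume throughout that $\epsilon$ is small in terms of these data. In particular, $\|A^\epsilon\| \leq 1 + C\epsilon \leq 2$.

An isometry $X : \bC^k \to \bC^J \otimes \bC^k$ is a family of $k \times k$ matrices $(Z_\alpha)_{\alpha \in J}$ satisfying $\sum_\alpha Z_\alpha^* Z_\alpha = I_k$. In these terms,
\[
X^*(A^\epsilon \otimes I_k)X = \sum_{\alpha,\beta} \gamma_{\alpha\beta} Z_\alpha^* Z_\beta.
\]
Taking one $Z_\alpha$ to be $I_k$ and the others to be zero shows that $w_\alpha I_q$ belongs to $\Lambda_{p,q}(A^\epsilon \otimes I_k)$ for every $\alpha$.

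Suppose this set has a star centre $B_0$, and let $B = I_p \otimes B_0$. Then $\|B\| \leq 2$. We claim that
\begin{equation} \label{eq:halfspace}
v_b \cdot B \leq (\theta + C\epsilon) I_k \quad \text{for } 0 \leq b \leq m.
\end{equation}
Since $\sum_b v_b = 0$, summing over $b$ will give $0 \leq \theta + C\epsilon$, which is false for small $\epsilon$.

Fix $b$. Write $j = j(b)$ and $\kappa = \kappa_b$, and let $t = \epsilon \kappa^2$. Because $B_0$ is a star centre, there is an isometry $X = (Z_\alpha)$ compressing $A^\epsilon \otimes I_k$ to $(1-t) w_j I_k + tB$. Subtracting $w_j I_k$ gives
\begin{equation} \label{eq:segment}
\sum_{\alpha \ne j} (w_\alpha - w_j) Z_\alpha^* Z_\alpha + L + R = t(B - w_j I_k),
\end{equation}
where
\[
L = \sum_{\beta \in J_b} \big( \gamma_{j\beta} Z_j^* Z_\beta + \overline{\gamma_{j\beta}} Z_\beta^* Z_j \big)
\]
and $R$ is the sum of the remaining off-diagonal terms. By the choice of the vectors $u_l^b$ and Lemma \ref{lem:points}(1),
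\begin{equation} \label{eq:orthogonal}
w_j \cdot L = v_b \cdot L = 0.
\end{equation}

Let $\sigma = \max_{\alpha \ne j} \|Z_\alpha\|^2$. The terms of $R$ that do not involve $Z_j$ have total norm at most $C\epsilon\sigma$. Terms involving $Z_j$ occur only if $b$ is unpaired. In that case $t = \epsilon^3$, and they have total norm at most $C\epsilon^4 = C\epsilon t$. Thus
\[
\|R\| \leq C\epsilon(\sigma + t).
\]

First take the dot product of \eqref{eq:segment} with $-w_j$. By \eqref{eq:orthogonal},
\[
\sum_{\alpha \ne j} (1 - w_\alpha \cdot w_j) Z_\alpha^* Z_\alpha \leq (3t + \|R\|) I_k.
\]
The coefficients on the left are positive, since the $w_\alpha$ are distinct unit vectors. Hence $\sigma \leq C(t + \epsilon\sigma)$. For small $\epsilon$, it follows that
\[
\sigma \leq Ct, \qquad \|R\| \leq C\epsilon t.
\]

Returning to \eqref{eq:segment}, we obtain $\|L\| \leq Ct$. For $\beta = (b,l) \in J_b$,
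\[
u^b_{2l-1} \cdot L - i\, u^b_{2l} \cdot L = 2\kappa Z_j^* Z_\beta,
\]
so $\|Z_j^* Z_\beta\| \leq Ct/\kappa$. Moreover, $Z_j^* Z_j \geq (1 - Ct) I_k \geq I_k/4$. Since $Z_j$ is square, it is invertible with $\|Z_j^{-1}\| \leq 2$. Therefore
\[
\|Z_\beta\|^2 \leq Ct^2/\kappa^2 = C\epsilon t \quad \text{for } \beta \in J_b.
\]

Finally, take the dot product of \eqref{eq:segment} with $v_b$. By \eqref{eq:orthogonal} and Lemma \ref{lem:points}(1),
\[
t(v_b \cdot B - \theta I_k) = \sum_{\alpha \ne j} (w_\alpha \cdot v_b - \theta) Z_\alpha^* Z_\alpha + v_b \cdot R.
\]
By Lemma \ref{lem:points}(2), the summands with $\alpha \notin J_b$ are negative semidefinite. All other terms on the right have total norm at most $C\epsilon t$. Dividing by $t$ proves \eqref{eq:halfspace}.
\end{proof}

\section{Main results} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $r = \lfloor m/2 \rfloor$ and suppose that $n > (m+1)(r-1)$. By Lemma \ref{lem:helly}, there is $c \in \Delta_r(A)$. Since $r \geq 2$, we have $n > m+1 > 2r$, so $c$ is a star centre of $W(A)$ by Proposition \ref{prop:centre}. This argument is also valid for $m = 4$. The second assertion is the case $p = q = 1$ of Proposition \ref{prop:example}.
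\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Taking real and imaginary parts identifies $d$-tuples of complex matrices with $2d$-tuples of Hermitian matrices, and identifies their joint numerical ranges. Apply Theorem \ref{thm:main}, noting that $n_{2d} = (2d+1)(d-1) = 2d^2 - d - 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matricial}]
Let $k = pq$, suppose that $n \geq 2k(m+1)^2$, and let $c$ be the point given by Lemma \ref{lem:diagonal}. Applying that lemma to an arbitrary isometry shows that $c I_q \in \Lambda_{p,q}(A)$.

Let $B \in \Lambda_{p,q}(A)$, and let $X$ be an isometry with $X^* A_a X = I_p \otimes B_a$ for all $a$. Choose $Y$ for this $X$ as in Lemma \ref{lem:diagonal}. For $0 \leq t \leq 1$, let $X_t = \sqrt{1-t}\, X + \sqrt{t}\, Y$. Since $Y^* \V X = 0$, the operator $X_t$ is an isometry, and
\[
X_t^* A_a X_t = I_p \otimes \big( (1-t) B_a + t c_a I_q \big)
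\]
for all $a$. Hence $c I_q$ is a star centre of $\Lambda_{p,q}(A)$. The second assertion is Proposition \ref{prop:example}.
\end{proof}

\end{document}
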